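\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\og}{{\scriptscriptstyle\le}}
\newcommand{\Edir}{E^{\mathrm{dir}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bs}{{\mathbf s}}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\snbc}{snbc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\VLG}{VLG}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\Gen}{Gen}

\begin{document}

\title[A Short Proof of the Expansion Theorems for Walks]
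{On the Friedman--Kohler Asymptotic Expansion Theorems for Walks:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the expansion theorems in the second
article of Friedman and Kohler on the relativized Alon conjecture. These
theorems concern the strictly non-backtracking closed walks of a fixed
homotopy type in a random covering graph of degree $n$, weighted by the
number of copies of a fixed subgraph. They say that each coefficient in
the $1/n$-expansion of the expected count is a polyexponential function
of the length of the walk, up to a small error.

We write the generating function of each coefficient as a series of
products of rational functions, and apply the Weierstrass $M$-test. This
proves the strongest of the theorems directly, for every algebraic model,
with (1) no convolution estimates, (2) no inclusion-exclusion, and (3) no
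comparison between the spectra of different graphs. We also show that the
original definition of the eigenvalues of a regular language needs a
correction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this article is to simplify the proof of the main results,
Theorems~3.1--3.3, of Friedman and Kohler's article \cite{FK2}. These
results are the input to the theory of certified traces \cite{FK3}, and
hence to their proof of the relativized Alon conjecture \cite{FK5}. They
give expansions
$$
c_0(k)+c_1(k)/n+\cdots+c_{r-1}(k)/n^{r-1}+O(1)c_r(k)/n^r
$$
for certain expected numbers of walks of length $k$ in a random cover of
degree $n$. The difficulty is to describe how the $c_i(k)$ depend on $k$.

The proof in Sections~4--11 of \cite{FK2}, which is the simplest that we
know of, streamlines those of \cite{Fri91,Fri08,FK14}. It expresses
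$c_i(k)$ as a ``certified dot convolution'' of multivariate functions,
splits this according to the set of edges traversed exactly once, and
estimates and recombines the parts. For the strongest theorem the argument
is then repeated for walk-subgraph pairs. There the lower bounds on edge
lengths turn into lower bounds on sums of lengths, which are handled by
inclusion-exclusion and a monotonicity theorem for Perron--Frobenius
eigenvalues.

We show instead that $\sum_k c_i(k)z^k$ is a finite linear combination of
series
\begin{equation}\label{eq_shape}
\sum_u\ \prod_{e\in E_T}F_e\bigl(z^{m_u(e)}\bigr).
\end{equation}
Here $u$ runs over walks in the fixed homotopy type $T$, the walk $u$
traverses $e$ exactly $m_u(e)$ times, and the $F_e$ are rational functions
independent of $u$. Once denominators are cleared, a single bound covers
every term of \eqref{eq_shape}; this replaces the analysis of dot
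convolutions. Cutting an edge into pieces makes $F_e$ a product, and a
lower bound on the total length of the pieces subtracts a polynomial from
this product. Neither operation creates a pole, so pairs need no separate
argument.

Several ingredients come from earlier work. The separation of lengths from
multiplicities is due to Friedman \cite{Fri91}, and the square root gained
on repeated edges goes back to Broder and Shamir \cite{BS}. From \cite{FK2}
we take the idea of bounding the number of walks $u$ in a subdivision of
$T$ (Lemma~5.5 there) and of differentiating a transfer matrix (Section~7);
our ``overlays'' are a lighter form of its pair homotopy types. Generating
functions are used for ordinary convolutions in \cite[Section~6.2]{FK2},
and those of the coefficients $c_i(k)$ are studied formally in
\cite{Fri14}. Clearing denominators is akin to applying the annihilating
operators of \cite{Fri08,AM}. The proofs of Alon's conjecture and its
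relatives in \cite{Bor,BC,CGTV} avoid these expansion theorems, and do not
yield them. Our proof quotes no result from any of these articles.

One definition in \cite{FK2} must be corrected. The eigenvalues of a regular
language are defined there by counting its words, whereas the proof there
needs weighted counts. With unweighted counts Theorem~3.2 of \cite{FK2} is
false (Example~\ref{ex_counter}), so we use weighted ones. This affects only
the clause of the theorems that names the possible bases.

We recall the definitions in Section~\ref{se_defs} and state the theorems in
Section~\ref{se_main}. The entire proof is in
Sections~\ref{se_overlay}--\ref{se_proof}. Section~\ref{se_eigen}, which the
proof does not use, explains the correction.

\section{Review of the Definitions}\label{se_defs}

We follow the terminology of \cite[Section~2]{FK2}, with lighter notation.

\subsection{Graphs and Walks}

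A graph $G$ has finite sets $V_G$ of vertices and $\Edir_G$ of directed
edges, and an involution $\iota$ that reverses directed edges. The orbits of
$\iota$ form the edge set $E_G$. A self-loop $e$ is a {\em half-loop} if
$\iota e=e$, and a {\em whole-loop} otherwise. The {\em order} of $G$ is
$\ord(G)=\#E_G-\#V_G$, and $G$ is {\em pruned} if each vertex is the tail of
at least two directed edges.

A walk $e_1\ldots e_k$ is {\em non-backtracking} if $e_{j+1}\ne\iota e_j$
for all $j<k$. It is {\em SNBC} (strictly non-backtracking closed) if in
addition it is closed and $e_1\ne\iota e_k$. The number of SNBC walks of
length $k$ in $G$ is $\Trace(H_G^k)$, where $H_G$ is the non-backtracking
matrix; $\mu_1(G)$ denotes the spectral radius of $H_G$.

Fix a graph $B$ and put $\mu=\mu_1(B)$. A {\em $B$-graph} is a graph with a
morphism to $B$. An {\em embedding} is an injective morphism. For $B$-graphs
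$S,G$ we let $\emb(S,G)$ be the number of embeddings $S\to G$ that commute
with the maps to $B$; in \cite{FK2} this is written $\#[S^\og_{/B}]\cap G$.

\subsection{Asymptotic Expansions}

A function $c(k)$ is {\em of growth $\rho$} if
$c(k)=O\bigl((\rho+\epsilon)^k\bigr)$ for each $\epsilon>0$. It is {\em
$(B,\nu)$-bounded} if it differs by a function of growth $\nu$ from a finite
sum $\sum_\lambda p_\lambda(k)\lambda^k$, where the $p_\lambda$ are nonzero
polynomials and $\nu<|\lambda|\le\mu$. These $\lambda$ are its {\em (larger)
bases}. A {\em $(B,\nu)$-bounded expansion of order $r$} of $f(k,n)$ is an
estimate
$$
f(k,n)=\sum_{i<r}c_i(k)/n^i+O(1)c_r(k)/n^r
\qquad(1\le k\le n^{1/2}/C),
$$
with $C$ a constant, $c_0,\ldots,c_{r-1}$ all $(B,\nu)$-bounded, and $c_r$
of growth $\mu$.

\subsection{Homotopy Type}

An {\em ordered graph} $T^\og$ is a graph $T$ with an orientation of each
edge and total orders on $V_T$ and $E_T$. An SNBC walk orders the subgraph
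that it visits, by first encounter. A {\em bead} is a vertex of degree two
that meets no self-loop. If we suppress all beads of the visited subgraph
other than the initial vertex, we get an ordered graph $T^\og$, the {\em
homotopy type} of the walk. Each $e\in E_T$ stands for a path of some length
$\ell(e)$. Thus the visited subgraph is a copy of the subdivision
$T_\bl=\VLG(T,\bl)$, in which $e$ is replaced by a path of length $\ell(e)$.
Half-loops are never subdivided.

For $\bxi\colon E_T\to\NN$, let $\snbc(T^\og,\ge\bxi;G,k)$ be the number of
SNBC walks of length $k$ in $G$ that have homotopy type $T^\og$ and edge
lengths $\bl\ge\bxi$.

A walk $u$ in $T$ is {\em legal} if it is SNBC, visits all of $T$, and
induces the given ordering. We let $m_u(e)\ge1$ be the number of times that
$u$ traverses $e$, in either direction, and $\bm_u$ the vector of these
numbers.

\subsection{Algebraic Models}

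Let $X$ be a pruned graph with its edges oriented. A {\em wording} $W$ of
$X$ assigns to each edge $f$ a non-backtracking walk $W(f)$ in $B$ of length
$|W(f)|\ge1$, viewed as a word over $\Edir_B$. The endpoints of these walks
must define a map $V_X\to V_B$, and a half-loop must be assigned a single
half-loop. Replacing each $f$ by a path that spells $W(f)$ gives a $B$-graph
$X_W$. A {\em $B$-type} is a set of wordings of the form
$\prod_{f\in E_X}\cR(f)$, where the $\cR(f)$ are regular languages.

A {\em model} is a family of probability spaces $\cC_n(B)$ of degree $n$
covers of $B$, where $n$ ranges over an infinite subset of $\NN$. A
$B$-graph {\em occurs} if for all large $n$ it embeds in some member of
$\cC_n(B)$. Of the conditions that define an {\em algebraic} model we need
only the following two.
\begin{enumerate}
\item[(A1)] For each $r$ there are a constant $C$ and a function $g$ of
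growth $1$ such that, for every pruned $B$-graph $S$ with $\ord(S)<r$ and
$1\le\#\Edir_S\le n^{1/2}/C$,
$$
\Bigl|\EE_{G\in\cC_n(B)}[\emb(S,G)]-\sum_{i<r}c_i(S)/n^i\Bigr|
\le g(\#E_S)/n^r .
$$
The numbers $c_i(S)$ vanish for $i<\ord(S)$. If $S$ does not occur, then the
expected value and all the $c_i(S)$ are zero.
\item[(A2)] The wordings of each pruned graph $X$ can be partitioned into
finitely many $B$-types, on each of which every $c_i(X_W)$ is a polynomial
in the letter counts of the words $W(f)$.\footnote{In \cite{FK2} the
variables are the numbers $a(e)$ of directed edges of $X_W$ over each
$e\in\Edir_B$, which are linear in the letter counts. Also allowing the
numbers $b(v)$ of vertices over each $v\in V_B$ changes nothing. Indeed,
$2b(v)$ is the sum of $a(e)$ over the $e$ with tail $v$, minus the sum of
$\deg x-2$ over the $x\in V_X$ above $v$. The latter sum is constant on a
$B$-type, because a vertex of degree at least three meets two edges whose
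words vary independently.}
\end{enumerate}

For a regular language $L$ and a monomial $q$ in the letter counts, put
$$
\Gen_{L,q}(x)=\sum_{w\in L}q(w)\,x^{|w|}.
$$
These functions are rational (Lemma~\ref{le_regular}), and the {\em
eigenvalues of $L$} are the reciprocals of their poles. [In \cite{FK2} only
$q=1$ is used, and Corollary~7.4 there asserts that the two definitions
agree; see Section~\ref{se_eigen}.] A {\em set of eigenvalues of $X$} is a
set that contains the eigenvalues of all the languages in some partition as
in (A2). A {\em set of eigenvalues of the model} is a set that has this
property for every $X$.

\section{The Main Theorems}\label{se_main}

In both theorems, $\cC_n(B)$ is an algebraic model over a graph $B$, $T^\og$
is an ordered graph, $\bxi\colon E_T\to\NN$ is a function, and
$$
\nu=\max\bigl(\mu_1^{1/2}(B),\ \mu_1(T_\bxi)\bigr).
$$
We begin with Theorem~3.2 of \cite{FK2}; its case $\bxi=\mathbf 1$ gives
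Theorem~3.1 there.

\begin{theorem}\label{th_walks}
For every $r\ge1$, the function
$\EE_{G\in\cC_n(B)}[\snbc(T^\og,\ge\bxi;G,k)]$ has a $(B,\nu)$-bounded
expansion of order $r$. The bases of its coefficients lie in any set of
eigenvalues of $T$, and $c_i=0$ for $i<\ord(T)$.
\end{theorem}

The strongest result of \cite{FK2}, Theorem~3.3 there, is the following.

\begin{theorem}\label{th_pairs}
Let $\psi$ be a pruned $B$-graph. For every $r\ge1$, the function
$$
f(k,n)=\EE_{G\in\cC_n(B)}\bigl[\emb(\psi,G)\,\snbc(T^\og,\ge\bxi;G,k)\bigr]
$$
has a $(B,\nu)$-bounded expansion of order $r$. The bases of its
coefficients lie in any set of eigenvalues of the model. Moreover $c_i=0$ if
$i$ is less than the order of every $B$-graph that occurs and contains both
a copy of $\psi$ and a walk of homotopy type $T^\og$.
\end{theorem}

We assume from now on that $T^\og$ is the homotopy type of some SNBC walk
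and that $\xi(e)=1$ for each half-loop $e$, since otherwise there are no
walks to count. Then $T$ is pruned. Also $T_\bxi$ contains an SNBC walk, so
$\nu\ge\mu_1(T_\bxi)\ge1$.

\section{The Overlay Formula}\label{se_overlay}

In this section we write the random variable in Theorem~\ref{th_pairs} as a
sum of the quantities that appear in (A1).

\begin{definition}
An {\em overlay} is a graph $X$, with embeddings into $X$ of $\psi$ and of a
subdivision $T_\bs$, such that $X=T_\bs\cup\psi$ and every subdividing vertex
of $T_\bs$ lies in $\psi$. We identify two overlays if they have the same
$\bs$ and are related by an isomorphism that commutes with both embeddings.
\end{definition}

There are at most $\#V_\psi$ subdividing vertices, so there are finitely
many overlays. Each is pruned, being a union of pruned graphs. For
$e\in E_T$, let $X(e)\subset E_X$ consist of the edges on the path that
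replaces $e$. These sets are disjoint, and all other edges of $X$ lie in
$\psi$.

Call a wording $W$ of $X$ {\em admissible} if it assigns to each edge of
$\psi$ the single letter prescribed by $\psi\to B$. In this case $X_W$ is
the union of $\psi$ and $T_{\bl_W}$, where
$$
\ell_W(e)=\sum_{f\in X(e)}|W(f)|.
$$
Let $\cD_k$ be the finite set of triples $(X,W,u)$, consisting of an
overlay, an admissible wording of it, and a legal walk in $T$, such that
$\bl_W\ge\bxi$ and $\bl_W\cdot\bm_u=k$.

\begin{lemma}\label{le_overlay}
For every $B$-graph $G$,
$$
\emb(\psi,G)\,\snbc(T^\og,\ge\bxi;G,k)=\sum_{(X,W,u)\in\cD_k}\emb(X_W,G).
$$
\end{lemma}

\begin{proof}
Consider an SNBC walk in $G$ of homotopy type $T^\og$ and edge lengths
$\bl$. Its ordering singles out one graph embedding $\alpha\colon T_\bl\to G$
onto its visited subgraph. The walk cannot turn back inside a subdivided
edge, so it is the image of a unique legal walk $u$, and its length is
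$\bl\cdot\bm_u$. Conversely, the image of any legal $u$ under any embedding
$\alpha$ has type $T^\og$ and lengths $\bl$, since each vertex of $T$ after
the first has degree at least three or meets a half-loop. So the left side
counts the tuples $(u,\bl,\alpha,\beta)$ with $\bl\ge\bxi$ and
$\bl\cdot\bm_u=k$, where $\beta\colon\psi\to G$ is an embedding of
$B$-graphs.

Given $\alpha$ and $\beta$, take the union of their images and suppress the
subdividing vertices of $\alpha(T_\bl)$ that are not in $\beta(\psi)$. The
result is an overlay $X$. The map $G\to B$ gives it an admissible wording
$W$ with $\bl_W=\bl$, and the inclusion of the union in $G$ is an embedding
of $B$-graphs $X_W\to G$. Conversely, such an embedding restricts to
embeddings $\alpha$ of $T_{\bl_W}$ and $\beta$ of $\psi$. As these two
subgraphs cover $X_W$, the two constructions are mutually inverse.
\end{proof}

\section{Two Lemmas on Generating Functions}\label{se_gen}

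The first lemma is the usual transfer matrix computation.

\begin{lemma}\label{le_regular}
Let $L$ be a language of non-backtracking walks in $B$ that is accepted by a
deterministic finite automaton with adjacency matrix $M$. Then each
$\Gen_{L,q}$ is rational. Each eigenvalue of $L$ is an eigenvalue of $M$, and
has absolute value at most $\mu$.
\end{lemma}

\begin{proof}
Write $M=\sum_a M_a$, where $M_a$ records the transitions on the letter $a$,
and let $|w|_a$ be the number of occurrences of $a$ in $w$. Then
$\sum_{w\in L}x^{|w|}\prod_a y_a^{|w|_a}$ is a sum of entries of
$(I-x\sum_a y_aM_a)^{-1}$. We obtain $\Gen_{L,q}$ by applying operators
$y_a\,\partial/\partial y_a$ and then setting all $y_a=1$. Hence $\Gen_{L,q}$
is a polynomial divided by a power of $\det(I-xM)$. The series converges for
$|x|<1/\mu$, because $q(w)\le|w|^{\deg q}$ and the number of words of length
$k$ in $L$ is at most the sum of the entries of $H_B^{k-1}$.
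\end{proof}

The second lemma is the heart of the proof.

\begin{lemma}\label{le_sum}
For each $e\in E_T$, let $F_e(x)$ be a rational function that has no pole in
$|x|<1/\mu$ and vanishes to order at least $\xi(e)$ at $0$. Define $c(k)$ by
the identity of formal power series
$$
\sum_k c(k)z^k=\Phi(z)=
\sum_{u\ \mathrm{legal}}\ \prod_{e\in E_T}F_e\bigl(z^{m_u(e)}\bigr).
$$
Then $c$ is $(B,\nu)$-bounded, and its bases are reciprocals of poles of the
$F_e$.
\end{lemma}

\begin{proof}
Let $Q$ be the least common denominator of the $F_e$. Fix $0<t<1/\nu$, so
that $t<1$ and $t^2<1/\mu$. We claim that there is a $K$ such that, for all
$e$ and all $m\ge1$, the function $Q(z)F_e(z^m)$ is holomorphic on $|z|\le t$
and satisfies
\begin{equation}\label{eq_bound}
|Q(z)F_e(z^m)|\le K\,t^{m\xi(e)}
\end{equation}
there. For $m=1$ this holds because $QF_e$ is a polynomial. For $m\ge2$ it
holds because $|z^m|\le t^2$, and $F_e(x)/x^{\xi(e)}$ is holomorphic, hence
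bounded, on $|x|\le t^2$.

Distinct legal walks $u$ trace distinct SNBC walks in $T_\bxi$, of length
$\bxi\cdot\bm_u$. So by \eqref{eq_bound}, the series for
$Q(z)^{\#E_T}\Phi(z)$ is dominated on $|z|\le t$ by
$$
K^{\#E_T}\sum_u t^{\,\bxi\cdot\bm_u}
\le K^{\#E_T}\sum_{j\ge1}\Trace\bigl(H_{T_\bxi}^j\bigr)\,t^j,
$$
which is finite since $t\,\mu_1(T_\bxi)<1$. By the $M$-test,
$Q^{\#E_T}\Phi$ is holomorphic in $|z|<1/\nu$. Thus $\Phi$ is meromorphic in
this disc, with poles only at zeros of $Q$. The principal part at a pole
$1/\lambda$ has Taylor coefficients $p_\lambda(k)\lambda^k$, with
$p_\lambda$ a polynomial and $\nu<|\lambda|\le\mu$. After subtracting these
finitely many principal parts we have a function holomorphic in $|z|<1/\nu$,
whose coefficients are of growth $\nu$.
\end{proof}

\section{Proofs of Theorems~\ref{th_walks} and~\ref{th_pairs}}
\label{se_proof}

\begin{proof}[Proof of Theorem~\ref{th_pairs}]
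By Lemma~\ref{le_overlay}, $f(k,n)$ is the sum of $\EE[\emb(X_W,G)]$ over
$\cD_k$. Accordingly, for $i<r$ we set
$$
c_i(k)=\sum_{(X,W,u)\in\cD_k}c_i(X_W).
$$
Each $X_W$ contains $\psi$ and a walk of type $T^\og$, and $c_i(X_W)=0$
unless $X_W$ occurs and $\ord(X_W)\le i$. This proves the last claim of the
theorem.

\smallskip\noindent{\em The coefficients.}
Let $\Lambda$ be a set of eigenvalues of the model. For each overlay choose
a partition as in (A2) whose eigenvalues lie in $\Lambda$. By definition,
$$
\sum_k c_i(k)z^k=\sum_X\ \sum_{u\ \mathrm{legal}}\
\sum_{\substack{W\ \mathrm{admissible}\\ \bl_W\ge\bxi}}
c_i(X_W)\prod_{e\in E_T}\bigl(z^{m_u(e)}\bigr)^{\ell_W(e)}.
$$
By (A2) and linearity, it suffices to treat one overlay $X$ and one $B$-type
$\prod_f\cR(f)$, with $c_i(X_W)$ replaced by a monomial
$\prod_f q_f(W(f))$.

The admissible wordings of this type form a product $\prod_f L_f$. If $f$ is
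not in $\psi$ then $L_f=\cR(f)$; otherwise $L_f$ is empty or consists of one
letter. Put $P_f=\Gen_{L_f,q_f}$, and let
$$
F_e(x)=\prod_{f\in X(e)}P_f(x)\ -\
\bigl(\text{the terms of this product of degree less than }\xi(e)\bigr).
$$
The words $W(f)$ vary independently, and the condition $\ell_W(e)\ge\xi(e)$
involves only those with $f\in X(e)$. Hence the sum over $W$ equals
$$
\kappa\prod_{e\in E_T}F_e\bigl(z^{m_u(e)}\bigr),
$$
where the constant $\kappa$ is the product of $P_f(1)$ over the edges of
$\psi$ that lie in no $X(e)$. By construction $F_e$ vanishes to order at
least $\xi(e)$ at $0$. By Lemma~\ref{le_regular} it is rational, and each of
its poles is $1/\lambda$ for some $\lambda\in\Lambda$ with $|\lambda|\le\mu$.
So Lemma~\ref{le_sum} shows that $c_i(k)$ is $(B,\nu)$-bounded with bases in
$\Lambda$.

\smallskip\noindent{\em The remainder.}
For a triple in $\cD_k$, the graph $X_W$ has order $\ord(X)$ and at most
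$k+\#E_\psi$ edges. Apply (A1) with an $r'\ge r$ that exceeds the order of
every overlay. By (A2), the $c_i(X_W)$ with $r\le i<r'$ are bounded by a
polynomial in $k$. Hence there are a constant $C'$ and a function $g'$ of
growth $1$ such that
$$
\Bigl|\EE[\emb(X_W,G)]-\sum_{i<r}c_i(X_W)/n^i\Bigr|\le g'(k)/n^r
\qquad(1\le k\le n^{1/2}/C'),
$$
and the left side is zero unless $X_W$ occurs. It remains to see that the
number of triples in $\cD_k$ for which $X_W$ occurs is of growth $\mu$.

For such a triple, $X_W$ is a subgraph of a cover of $B$. So the walk that
$u$ traces in $X_W$ projects to one of the $\Trace(H_B^k)$ SNBC walks of
length $k$ in $B$. Fix $X$ and this projection. Each word $W(f)$ that $\psi$
does not prescribe is a segment of the projection or of its reverse, which
leaves at most $2k^2$ choices for it. Once $W$ is chosen, $u$ is determined
by uniqueness of path lifting from the first vertex of $T$. The number of
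triples is therefore at most $\sum_X(2k^2)^{\#E_X}\Trace(H_B^k)$, which is of
growth $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_walks}]
Take $\psi$ to be the empty graph in the proof above. Then $\emb(\psi,G)=1$
and the only overlay is $T$. So $\Lambda$ need only be a set of eigenvalues
of $T$, and every $X_W$ has order $\ord(T)$.
\end{proof}

\section{Remarks on the Eigenvalues of a Language}\label{se_eigen}

Call $\lambda$ a {\em counting eigenvalue} of $L$ if $1/\lambda$ is a pole of
$\Gen_{L,1}$. These are the nonzero eigenvalues in the literal sense of
\cite{FK2}. Lemma~7.2 there places the bases of weighted counts among the
eigenvalues of an automaton, as our Lemma~\ref{le_regular} does.
Corollary~7.4 there goes on to say that they are counting eigenvalues, and
this step can fail. For instance, $(aa)^+\cup b(bb)^*$ has one word of each
length $k\ge1$, but that word contains $k(1+(-1)^k)/2$ letters $a$. The next
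example shows that Theorem~\ref{th_walks} itself is false for counting
eigenvalues.

\begin{example}\label{ex_counter}
Let $B$ have vertices $v,y,x_1,x_2$, a half-loop $h$ at $v$, two parallel
edges between $v$ and $y$, a bridge from $y$ to each $x_j$, and two
whole-loops at each $x_j$. For odd $n$, independently assign to $h$ a uniform
involution with one fixed point, and to every other edge a uniform
permutation. This model is algebraic \cite[Lemma~5.9]{FK5}. Let $T^\og$ have
one vertex, with a half-loop followed by a whole-loop $e$, and let
$\xi(e)=2$. The matrices $H_B$ and $H_{T_\bxi}$ are irreducible, with
nonconstant row sums at most $4$ and $2$ respectively. Hence $\nu<2$.

A wording of $T$ amounts to a closed non-backtracking walk $w$ at $v$. The
graph $T_w$ occurs exactly when $w$ begins with one of the parallel edges and
ends with the other. Let $L$ consist of these $w$, and $L'$ of the rest. For
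$w\in L$, let $a(f)$ count the traversals of the edge $f$, and $b(x)$ the
vertices of $T_w$ over $x$. In terms of falling factorials,
$$
\EE[\emb(T_w,G)]=
\frac{\prod_x (n)_{b(x)}}{n(n-2)\cdots(n-2a(h))\prod_{f\ne h}(n)_{a(f)}}.
$$
So $L,L'$ give a partition as in (A2), and for $w\in L$,
$$
c_2(T_w)=a(h)\bigl(a(h)+1\bigr)+\sum_{f\ne h}\binom{a(f)}2
-\sum_x\binom{b(x)}2 .
$$

The excursions from $y$ across a given bridge have generating function
$\gamma=4z^3/(1-3z)$. Consecutive excursions must alternate between the
bridges, so a maximal string of them, or {\em run}, has generating function
$\rho=2\gamma/(1-\gamma)$. The passage at $y$ from one parallel edge to the
next is described by the matrix
$\left(\begin{smallmatrix}\rho&1+\rho\\1+\rho&\rho\end{smallmatrix}\right)$,
and the passage at $v$ by the same matrix with $z$ in place of $\rho$.
Diagonalizing, and putting $\Delta=1-z^2(1+2z)(1+2\rho)$, we get
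$$
\Gen_{L,1}=\frac{z^2(1+2\rho)}{\Delta}+\frac{z^2}{1-z^2},\qquad
\Gen_{L\cup L',1}=z+\frac{2z^2(1+z)^2(1+2\rho)}{\Delta}.
$$
At $z=1/2$ we have $\gamma=\rho=-1$ and $\Delta=3/2$. Thus $2$ is not a
counting eigenvalue of $L$ or of $L'$.

Now let $F(z)=\sum_{w\in L}c_2(T_w)z^{|w|}$. The symmetry
$x_1\leftrightarrow x_2$ exchanges four pairs $(s_1,s_2)$ of counts: those of
the bridges, of two pairs of loops, and of the vertices $x_j$. Put
$D=\sum\pm(s_1-s_2)^2$, with a minus sign for the vertices only. Then
$c_2(T_w)-D/4$ is a polynomial in the sums $s_1+s_2$ and the remaining
counts. Its generating function is found by marking these quantities in the
computation above and differentiating. The only denominators that arise are
powers of $1\pm z$, $1-3z$, $1-\gamma$ and $\Delta$, so it is regular at
$1/2$.

Expand $D$ as a sum over ordered pairs of excursions. The diagonal terms are
regular at $1/2$ for the same reason. Pairs in different runs cancel, since
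the symmetry can be applied to one run alone. A pair in the same run, with
$j$ excursions in between, has sign $(-1)^{j+1}$. With $\theta=1/(1-3z)$, an
excursion weighted by its bridge, loop, or vertex count has generating
function $2\gamma$, $\gamma\theta/2$, or $\gamma(\theta+1)$. So these pairs
contribute
$$
\frac{2z^2}{\Delta^2}\cdot\frac{2}{(1-\gamma)^2}\cdot
\frac{-2\gamma^2\bigl(4+\theta^2/2-(\theta+1)^2\bigr)}{1+\gamma},
$$
where the first factor, $\partial\Gen_{L,1}/\partial\rho$, accounts for the
rest of the walk. At $z=1/2$ the last numerator is $-10$ and $1+\gamma=0$.
Hence $F$ has a pole at $1/2$.

Exactly one legal walk has $m_u(e)=1$, and it contributes $zF(z)$ to
$\sum_k c_2(k)z^k$. The others contribute a function holomorphic in
$|z|<1/\nu$, since \eqref{eq_bound} needs no factor $Q$ when $m\ge2$.
Therefore $2$ is a larger base of $c_2(k)$.
\end{example}

The correction does not affect the applications. In strongly algebraic
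models, and in the permutation, cyclic and involution models of \cite{FK5},
one can specify the $B$-types by the first and last letter of each word and
by whether the word is a power of one letter. By Lemma~\ref{le_regular}, the
eigenvalues of $H_B$ together with $1$ then form a set of eigenvalues in our
sense.

For these models Theorem~\ref{th_pairs} even holds with counting eigenvalues.
Indeed, the wordings of length $k$ of a single whole-loop that occur number
$\Trace(H_B^k)+O(1)$, and in \cite{FK2} the wordings that occur must form a
union of $B$-types. So any set of counting eigenvalues of the whole model
contains every eigenvalue of $H_B$ of absolute value greater than $1$. We do
not claim this variant for an arbitrary algebraic model; the argument for it
in \cite{FK2} depends on Corollary~7.4 there.

\end{document}
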